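# Exact and asymptotic enumeration of unrestricted binary phylogenetic networks by leaf deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P_{\ell,k}$ be the set of rooted binary phylogenetic networks with $\ell$ labelled leaves and $k$ reticulations. Batle obtained $|\mathcal P_{\ell,5}|$ in closed form by a computer evaluation of two layer-peeling recursions. We give a simpler proof, in which one leaf, or one pair of exchanged leaves, is deleted at a time. This yields four short linear relations. Their solution up to five reticulations fits in two tables that can be checked by hand. The same relations identify a weighted count of networks with the Pons–Batle numbers. This gives a short proof of Batle's theorem that, uniformly for $k=o(\sqrt\ell)$, unrestricted networks exceed tree-child networks by the fraction $2k(k-1)/\ell$ to leading order.

## 1 Introduction

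Phylogenetic networks extend evolutionary trees by allowing two lineages to merge at a reticulation. Their basic enumeration problem asks for the number $|\mathcal P_{\ell,k}|$ of networks with $\ell$ leaves and $k$ reticulations, with no further condition imposed.

For tree-child networks the answer is the identity conjectured by Pons and Batle [5], proved by Lin, Liu, Liu, Liu and Xin [3] and again by Yu and Zhang [9]. Unrestricted networks were counted by Zhang [11] for $k=1$, by Mansouri [4] for $k=2$, and through component graphs for $k=3,4$ (see [10]). Batle [1] reached $k=5$ by splitting the count into an automorphism-weighted part and a defect. Each part is computed by peeling layers off structures with several roots. Every step involves counts of forests, placements of points and nested inclusion–exclusion, and the recursions are evaluated by computer.

Yu and Zhang [8] showed that unrestricted and tree-child networks are asymptotically equinumerous for $k=o(\sqrt\ell)$. Batle [1] found the size of the difference by analysing the vertices that violate the tree-child condition.

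The present note reproves the exact result [1, Thm. 8.2] and the asymptotic result [1, Thm. 6.8] in full, by inspecting the parent of a single leaf. For trees this is Rémy's classical recursion [7]. Fusy [2] extended it to trees with an automorphism by deleting a cycle of leaves, and Zhang [11] used leaf insertion for subclasses of networks. From [1] we take the splitting of the count, the use of an involution and its number of moved edges, the weight $\frac12$ for parallel edges, and the statement of Lemma 3.1. No result of [1] is assumed. The exact counts use no external result, and the asymptotic theorem uses only the Pons–Batle identity, as does [1]. The further results of [1] on reticulation-visible networks and on the probability of symmetry are not treated.

Section 2 introduces weighted counts and Section 3 bounds the order of an automorphism. Section 4 derives the recursion, and Section 5 solves it for five reticulations. Section 6 proves the asymptotic theorem. Section 7, which the other proofs do not use, extends the recursion to every $k$. Section 8 concludes.

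## 2 The weighted count and the defect

**Definition 2.1.** A *multinetwork* is a finite acyclic directed multigraph whose vertices have the following (in-degree, out-degree): one root $(0,1)$, labelled leaves $(1,0)$, tree nodes $(1,2)$ and reticulations $(2,1)$. A *parallel pair* consists of two edges with the same ends, which necessarily run from a tree node to a reticulation. A *network* is a multinetwork without parallel pairs. Isomorphisms act on vertices and edges and preserve leaf labels. The set $\mathcal P_{\ell,k}$ consists of the isomorphism classes of networks with leaves $1,\dots,\ell$ and $k$ reticulations.

A multinetwork with $\ell$ leaves and $k$ reticulations has $\ell+k-1$ tree nodes and $2\ell+3k-1$ edges. Distinct parallel pairs share no vertex. To *suppress* a vertex of degree $(1,1)$ is to replace it and its two edges by one edge.

The *weighted count* of a class of structures is the sum of $1/|\mathrm{Aut}(S)|$ over its isomorphism classes. Two rules will be used throughout.

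- A reversible construction that also matches isomorphisms bijectively preserves the weighted count.
- If each $S$ is equipped with an element of a finite set $X(S)$ on which $\mathrm{Aut}(S)$ acts, the weighted count becomes $\sum_S|X(S)|/|\mathrm{Aut}(S)|$. This is the orbit–stabiliser theorem.

Take $X(N)=\mathrm{Aut}(N)$, with the action by conjugation. Then $|\mathcal P_{\ell,k}|$ is the weighted count of the pairs $(N,\sigma)$ with $\sigma\in\mathrm{Aut}(N)$. Separating $\sigma=\mathrm{id}$ from $\sigma\ne\mathrm{id}$ gives $|\mathcal P_{\ell,k}|=W_k(\ell)+D_k(\ell)$, where
$$
W_k(\ell)=\sum_{N\in\mathcal P_{\ell,k}}\frac1{|\mathrm{Aut}(N)|},\qquad 
D_k(\ell)=\sum_{N\in\mathcal P_{\ell,k}}\Bigl(1-\frac1{|\mathrm{Aut}(N)|}\Bigr).
$$
The second sum is called the *defect*.

## 3 Leaf-fixing automorphisms

If an automorphism $\tau$ of a network moves a vertex $z$ and fixes a child of $z$, then that child is a reticulation with parents $z$ and $\tau z$. This observation gives the following lemma.

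**Lemma 3.1.** If $N\in\mathcal P_{\ell,k}$ and $k\le5$, then $\sigma^2=\mathrm{id}$ for every $\sigma\in\mathrm{Aut}(N)$.

*Proof.* Otherwise choose a vertex $z$ moved by $\sigma^2$ whose proper descendants are all fixed by $\sigma^2$. Each child $c$ of $z$ is a reticulation with parents $z,\sigma^2z$. Hence $\sigma^4z=z$, and the orbit of $z$ has four elements. The parents of $\sigma c$ are $\sigma z,\sigma^3z$, so $\sigma c$ is not a child of $z$.

If $z$ were a reticulation, its orbit together with $c$ and $\sigma c$ would give six reticulations. So $z$ has two children $c_1,c_2$, and $\sigma$ moves the four reticulations $c_1,c_2,\sigma c_1,\sigma c_2$. There is at most one other reticulation, and it is fixed.

For $i=1,2$, choose a vertex $z_i$, equal to or below $c_i$, that is moved by $\sigma$ and has only fixed children. These children are fixed reticulations, so there is only one. Thus $z_i$ is a reticulation, and it is one of the four moved ones. Its parents lie in the orbit of $z$, so they are not proper descendants of $z$. This forces $z_i=c_i$. The fixed reticulation then has the three parents $c_1,\sigma c_1,c_2$, a contradiction. ∎

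## 4 The leaf-deletion recursion

**Definition 4.1.** An *admissible pair of type* $(a,b;k,w)$ consists of a multinetwork with $k$ reticulations and leaves $1,\dots,a,\ 1',1'',\dots,b',b''$, together with an automorphism $\sigma$ of its underlying multigraph such that:

1. $\sigma^2=\mathrm{id}$, and $\sigma$ fixes $1,\dots,a$ and exchanges $i'$ with $i''$;
2. $\sigma$ moves exactly $2w$ edges;
3. $\sigma$ fixes both edges of every parallel pair.

Isomorphisms of admissible pairs must commute with $\sigma$. The weighted count is denoted by $g_b(a;k,w)$. The number of fixed edges is
$$
2a+\varepsilon,\qquad\text{where }\varepsilon=\varepsilon(b,k,w)=4b+3k-2w-1.
$$

An edge parallel to a fixed edge is itself fixed. Therefore creating a new fixed edge never violates condition 3. We also note that $w=0$ means $\sigma=\mathrm{id}$.

**Lemma 4.2.** The weighted count of the admissible pairs of type $(\ell,0;k,w)$ without parallel pairs is
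$$
\sum_{j=0}^k\Bigl(-\frac12\Bigr)^j\binom{e_j+j-1}{j}\,g_0(\ell;k-j,w),\qquad e_j=2\ell+3(k-j)-2w-1.\tag{1}
$$
The partial sums are alternately upper and lower bounds.

*Proof.* Choose $j$ parallel pairs, and order the two edges of each in one of $2^j$ ways. Shrink each chosen pair to a vertex and suppress it. This reversibly produces an admissible pair of type $(\ell,0;k-j,w)$ with a multiset of $j$ of its $e_j$ fixed edges. Inclusion–exclusion and the Bonferroni inequalities give the result. ∎

For $w=0$, the sum (1) is $W_k(\ell)$. For $k\le5$, Lemma 3.1 shows that its sum over $w\ge1$ is $D_k(\ell)$.

It remains to compute $g_0$. Put
$$
G_b^k(x,t)=\sum_{a,w}g_b(a;k,w)\,\frac{x^a}{a!}\,t^w .
$$
Let $\partial=\partial/\partial x$, and let $E$ multiply each term by its number of fixed edges. Thus $E=2x\partial+\varepsilon$ on $[t^w]G_b^k$. Two auxiliary series are formed in the same way.

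- $H_b^k$ counts the admissible pairs of type $(a,b+1;k,w)$ whose last two exchanged leaves are not siblings.
- $K_b^k$ counts the pairs of type $(a,b;k,w)$ with a marked moved edge $f$, where condition 3 is waived for parallel pairs containing $f$ or $\sigma f$.

Series with a negative superscript are zero.

**Theorem 4.3.** For all $b,k\ge0$ one has $G_0^k(0,t)=0$ and
$$
G_{b+1}^k=t\,\partial G_b^k+H_b^k,\tag{2}
$$
$$
(\partial-E)\,G_0^k=[k=0]+\tfrac12\bigl(\partial^2G_0^{k-1}+H_0^{k-1}\bigr),\tag{3}
$$
$$
H_b^k=t^2K_b^k+\tfrac t2\bigl(G_{b+2}^{k-2}-t^2G_{b+1}^{k-2}\bigr),\tag{4}
$$
$$
K_b^k=2t\,\frac{\partial G_b^k}{\partial t}+t\,EG_b^{k-1}+t^3K_b^{k-2}.\tag{5}
$$

*Proof.* Every multinetwork has a leaf, which gives the initial condition.

*Relation (2).* If the last two exchanged leaves are siblings, delete them. Their parent becomes a new fixed leaf, and $w$ drops by one. The remaining case is counted by $H_b^k$.

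*Relation (3).* The series $\partial G_0^k$ counts pairs with one additional fixed leaf. Let $p$ be the parent of that leaf.

- If $p$ is the root, the multinetwork is a single edge. This gives $[k=0]$.
- If $p$ is a tree node, delete the leaf and suppress $p$. The result is an arbitrary admissible pair with a marked fixed edge, which gives $EG_0^k$.
- If $p$ is a reticulation, delete it and the leaf. Let the two in-edges of $p$ end in new leaves, labelled in one of two ways. If these edges are fixed, the result is an arbitrary admissible pair with two new fixed leaves. If they are exchanged, condition 3 says exactly that the new leaves are not siblings. This gives $\frac12(\partial^2G_0^{k-1}+H_0^{k-1})$.

*Relation (4).* The last two exchanged leaves have distinct parents $p$ and $\sigma p$. Neither parent is below the other, since applying $\sigma$ would then close a directed cycle.

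- If $p$ is a tree node, delete both leaves, suppress $p$ and $\sigma p$, and mark the edge $f$ that replaces $p$. Then $w$ drops by two, and any new parallel pair contains $f$ or $\sigma f$. Conversely, subdividing $f$ and $\sigma f$ destroys such pairs. This gives $t^2K_b^k$.
- If $p$ is a reticulation, delete both leaves together with $p$ and $\sigma p$. Let the in-edges of $p$ end in leaves $(b+1)'$ and $(b+2)'$, in one of two ways, and label their images accordingly. The result is an admissible pair of type $(a,b+2;k-2,w-1)$. The only restriction, imposed by condition 3, is that $(b+1)'$ and $(b+2)'$ are not siblings. The excluded pairs are counted by $t^2G_{b+1}^{k-2}$: deleting these two siblings and their images turns the two parents into exchanged leaves. This gives the second term.

*Relation (5).* There are three possibilities for the marked edge $f$.

- If $f$ lies in no parallel pair, it is any of the $2w$ moved edges of an admissible pair. This gives the first term.
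- If $f$ is parallel to $\sigma f$, shrink that pair to a vertex and suppress it. The result is an admissible pair with a marked fixed edge, and $k$ and $w$ both drop by one. This gives the second term.
- Otherwise $f$ and $\sigma f$ lie in different parallel pairs, neither below the other. Shrink and suppress both, and mark the edge that replaces the pair of $f$. The result is again counted by $K_b$, with $k$ lowered by two and $w$ by three. This gives the third term.

No factor $\frac12$ arises in the last two cases, because $f$ and $\sigma f$ distinguish the edges of the pairs removed. Each construction above is reversible and matches isomorphisms. ∎

Put $v=(1-2x)^{-1/2}$. For every integer $n$,
$$
\partial v^n=nv^{n+2},\qquad Ev^n=nv^{n+2}+(\varepsilon-n)v^n,\qquad(\partial-E)v^n=(n-\varepsilon)v^n,\tag{6}
$$
$$
\ell!\,[x^\ell]\,v^n=n(n+2)\cdots(n+2\ell-2).\tag{7}
$$

**Theorem 4.4.** Each $[t^w]G_b^k$ is a Laurent polynomial in $v$ containing no power below $v^{\varepsilon(b,k,w)}$. The series $\sum_\ell W_k(\ell)x^\ell/\ell!$ is the coefficient of $t^0$ in
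$$
\sum_{j=0}^k\frac{(-1)^j}{2^j\,j!}\,E(E+1)\cdots(E+j-1)\,G_0^{k-j}.\tag{8}
$$
For $k\le5$, the series $\sum_\ell D_k(\ell)x^\ell/\ell!$ is the sum of the other coefficients. Both series are Laurent polynomials in $v$.

*Proof.* Use induction on $k$, and for fixed $k$ on $b$. By (6), $\partial$ raises the bound on the lowest power by two, and $E$ raises it by one. Relations (5), (4) and (2) then give in turn the bounds $\varepsilon$, $\varepsilon+4$ and $\varepsilon+4$ for the coefficients of $t^w$ in $K_b^k$, $H_b^k$ and $G_{b+1}^k$, where $\varepsilon=\varepsilon(b,k,w)$.

The right-hand side of (3) therefore contains only powers $v^n$ with $n>\varepsilon(0,k,w)$. By (6), this first-order equation is solved by the following rule.

> Divide the coefficient of each $v^n$ by $n-\varepsilon$. Then add the multiple of $v^\varepsilon$ that makes the result vanish at $v=1$.

This completes the induction. Formula (8) restates (1). ∎

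## 5 Exact counts with five reticulations

**Theorem 5.1** ([1, Thm. 8.2]). For $\ell\ge1$,
$$
\begin{aligned}
W_5(\ell)={}&\frac{(2\ell+3)!!}{7560}\bigl(252\ell^7+9492\ell^6+150100\ell^5+1289140\ell^4+6485153\ell^3\\
&\qquad+19078277\ell^2+30330879\ell+20056050\bigr)\\
&-\frac{2^\ell\ell!}{4608}\bigl(1536\ell^8+48960\ell^7+671891\ell^6+5141631\ell^5+23794949\ell^4\\
&\qquad+67558221\ell^3+113632232\ell^2+102025716\ell+36673920\bigr).
\end{aligned}
$$
The defect has $D_5(1)=\frac{319}8$, $D_5(2)=1005$ and, for $\ell\ge3$,
$$
\begin{aligned}
D_5(\ell)={}&\frac{(2\ell-5)!!}{24}\bigl(32\ell^8+464\ell^7+2648\ell^6+5904\ell^5+392\ell^4\\
&\qquad-17783\ell^3-14943\ell^2+1335\ell+6066\bigr)\\
&-\frac{2^\ell\ell!}{96}\bigl(48\ell^5+655\ell^4+3593\ell^3+9455\ell^2+11755\ell+5286\bigr).
\end{aligned}
$$
Hence $|\mathcal P_{1,5}|=1896$, $|\mathcal P_{2,5}|=86453$ and, for $\ell\ge3$,
$$
|\mathcal P_{\ell,5}|=\frac{\mathcal A_5(\ell)}{1890}(2\ell-5)!!-\frac{\mathcal B_5(\ell)}{4608}\,2^\ell\ell!,
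$$
where
$$
\begin{aligned}
\mathcal A_5(\ell)={}&1008\ell^{11}+37968\ell^{10}+597880\ell^9+5064160\ell^8+24476719\ell^7+63651595\ell^6\\
&+57274651\ell^5-107627135\ell^4-290117607\ell^3-158811138\ell^2+68349609\ell+45603810,\\
\mathcal B_5(\ell)={}&1536\ell^8+48960\ell^7+671891\ell^6+5143935\ell^5+23826389\ell^4+67730685\ell^3\\
&+114086072\ell^2+102589956\ell+36927648.
\end{aligned}
$$

*Proof.* Write $\langle n;c_0,c_1,\dots\rangle$ for $c_0v^n+c_1v^{n-1}+\cdots$.

*Solving the recursion.* To reach $G_0^5$, relations (2)–(5) require $H_0^k$ for $k\le4$, the series $G_1^k,G_2^k$ for $k\le2$, and $G_3^0$. For $k=0$ they give
$$
G_1^0=tv,\qquad G_2^0=t^2v^3+2t^3v,\qquad G_3^0=3t^3v^5+6t^4v^3+12t^5v .
$$
Tables 1 and 2 list the other series. Coefficients not listed are zero.

**Table 1.** The coefficients of $G_0^k$ for $k\le5$ and of $H_0^k$ for $k\le4$.

| $k$ | $w$ | $[t^w]G_0^k$ | $[t^w]H_0^k$ |
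|---|---|---|---|
| 0 | 0 | ⟨0; 1, −1⟩ | |
| 1 | 0 | ⟨3; 1, −1⟩/2 | |
| 1 | 3 | | ⟨1; 1, −1⟩ |
| 2 | 0 | ⟨7; 15, −16, 1⟩/8 | |
| 2 | 3 | ⟨1; 1, −2, 1⟩/4 | ⟨5; 3, −2⟩/2 |
| 2 | 4 | | ⟨1; 1⟩/2 |
| 2 | 5 | | 3⟨1; 1, −2, 1⟩/2 |
| 3 | 0 | ⟨11; 315, −384, 35, 34⟩/16 | |
| 3 | 3 | ⟨5; 3, −2, −1⟩/8 | ⟨9; 105, −96, 5⟩/8 |
| 3 | 4 | ⟨1; 1, −1⟩/4 | ⟨5; 3, −2⟩/4 |
| 3 | 5 | ⟨1; 1, −3, 3, −1⟩/4 | ⟨5; 9, −6, 1⟩/4 |
| 3 | 6 | | ⟨3; 1, 0, 19, −20⟩/4 |
| 3 | 7 | | 5⟨1; 1, −3, 3, −1⟩/2 |
| 4 | 0 | ⟨15; 45045, −61440, 6930, 10880, −1415⟩/128 | |
| 4 | 3 | ⟨9; 105, −96, −10, 0, 1⟩/32 | ⟨13; 3465, −3840, 315, 272⟩/16 |
| 4 | 4 | ⟨5; 3, −2, −1⟩/8 | ⟨9; 105, −96, 5⟩/16 |
| 4 | 5 | ⟨5; 3, −2, −1⟩/8 | ⟨9; 315, −288, 90, −64, 3⟩/16 |
| 4 | 6 | ⟨3; 1, 0, 38, −80, 41⟩/32 | ⟨7; 15, −8, 57, −40⟩/8 |
| 4 | 7 | 5⟨1; 1, −4, 6, −4, 1⟩/16 | ⟨5; 30, −20, 9, 0, 23⟩/8 |
| 4 | 8 | | ⟨3; 5, 0, 168, −356, 183⟩/8 |
| 4 | 9 | | 35⟨1; 1, −4, 6, −4, 1⟩/8 |
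| 5 | 0 | ⟨19; 2297295, −3440640, 450450, 913920, −202345, −18680⟩/256 | |
| 5 | 3 | ⟨13; 3465, −3840, 0, 272, 35, 68⟩/64 | |
| 5 | 4 | ⟨9; 105, −96, −25, 16⟩/32 | |
| 5 | 5 | ⟨9; 105, −96, 20, −32, 3⟩/32 | |
| 5 | 6 | ⟨7; 15, −8, 114, −80, −41⟩/64 | |
| 5 | 7 | ⟨5; 15, −10, −4, 0, 61, −62⟩/32 | |
| 5 | 8 | ⟨3; 1, 0, 56, −178, 183, −62⟩/16 | |
| 5 | 9 | 7⟨1; 1, −5, 10, −10, 5, −1⟩/16 | |

**Table 2.** The coefficients of $t^w$ in the series with exchanged leaves.

| $w$ | $G_1^1$ | $G_2^1$ | $G_1^2$ | $G_2^2$ |
|---|---|---|---|---|
| 1 | ⟨5; 3, −2⟩/2 | | ⟨9; 105, −96, 5⟩/8 | |
| 2 | | ⟨7; 15, −8⟩/2 | | ⟨11; 945, −768, 35⟩/8 |
| 3 | ⟨1; 1, −1⟩ | ⟨5; 3, −2⟩ | ⟨5; 3, −2⟩/2 | ⟨9; 105, −96, 5⟩/4 |
| 4 | | ⟨3; 2⟩ | ⟨3; 1, 0, 1⟩/4 | ⟨7; 15, −8⟩ |
| 5 | | 6⟨1; 1, −1⟩ | 3⟨1; 1, −2, 1⟩/2 | ⟨5; 39, −24, 11⟩/4 |
| 6 | | | | ⟨3; 9, 0, 13⟩/2 |
| 7 | | | | 15⟨1; 1, −2, 1⟩ |

Each entry follows from a few earlier ones by (2)–(6). For example, (5) and (4) give
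$$
[t^4]K_0^4=8[t^4]G_0^4+[t^3]EG_0^3+[t^0]EG_0^1=\tfrac18\langle7;15,-8,24,-20,-11\rangle,
$$
$$
[t^6]H_0^4=[t^4]K_0^4+\tfrac12\bigl([t^5]G_2^2-[t^3]G_1^2\bigr)=\tfrac18\langle7;15,-8,57,-40\rangle .
$$
For $k=5$ and $w=6$, the right-hand side of (3) is then $\frac1{64}\langle7;75,-32,342,-160,-41\rangle$. Here $\varepsilon=2$, so the coefficients are divided by $5,4,3,2,1$. The result already vanishes at $v=1$, and it is the tabulated entry.

*The weighted count.* Put $O_i=(2\ell+i)!!$ and $R_i=2^\ell(\ell+i)!$, with $(-1)!!=1$. By (7), $v^n$ contributes $O_{n-2}/(n-2)!!$ for odd $n\ge1$, and $v^{2s}$ contributes $R_{s-1}/(s-1)!$ for $s\ge1$. The power $v^{-1}$ contributes $-O_{-3}$ for $\ell\ge1$. The rows $w=0$ of Table 1 turn the six terms of (1) into
$$
\begin{aligned}
W_5(\ell)={}&\tfrac{63\ell^2+1113\ell+4450}{60480}\,O_{13}-\tfrac{1536\ell^2+19776\ell+63635}{4608}\,R_6\\
&-\tfrac{63\ell^2+819\ell+2528}{12096}\,O_{11}+\tfrac{(2\ell+11)(16\ell+79)}{48}\,R_5\\
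&+\tfrac{(\ell+4)(\ell+5)}{96}\,O_9-\tfrac{(2\ell+9)(48\ell+175)}{192}\,R_4\\
&-\tfrac{(\ell+3)(3\ell+8)}{288}\,O_7+\tfrac{(2\ell+5)(2\ell+7)}{24}\,R_3\\
&+\tfrac{(\ell+1)(\ell+2)}{192}\,O_5-\tfrac{(2\ell+3)(2\ell+5)}{192}\,R_2\\
&-\tfrac{\ell(\ell+1)}{960}\,O_3 .
\end{aligned}
$$
Taking out the factors $O_3$ and $R_0$ gives the stated formula. In particular, $W_5(1)=\frac{14849}8$ and $W_5(2)=85448$.

*The defect.* Only the terms $j=0,1,2,3$ of (8) involve $w\ge1$. Summed over $w\ge1$ and multiplied by $64$, they are
$$
\begin{aligned}
&\langle13;3465,-3840,0,272,455,-316,5,-40,150,-100,-45,0,374,-976,1012,-528,140,-28\rangle,\\
-&\langle11;945,-768,-490,288,145,-64,-93,32,52,0,-217,280,-150,40\rangle,\\
&\langle9;105,-48,-120,40,39,-4,-26,0,30,-16\rangle,\\
-&\langle7;5,0,-10,0,5\rangle .
\end{aligned}
$$
The generating function of $D_5$ is therefore
$$
\tfrac1{64}\langle13;3465,-3840,-945,1040,1050,-652,-265,64,292,-136,-128,0,621,-1272,1162,-568,140,-28\rangle .
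$$
Formula (7) gives $D_5(1)=\frac{319}8$ and $D_5(2)=1005$. For $\ell\ge3$ the powers $v^0,v^{-2},v^{-4}$ contribute nothing, and $v^{-3}$ contributes $3O_{-5}$. Hence
$$
\begin{aligned}
D_5(\ell)={}&\tfrac1{192}\bigl(O_{11}-3O_9+30O_7-53O_5+292O_3-384O_1+1863O_{-1}-3486O_{-3}+1260O_{-5}\bigr)\\
&-\tfrac1{96}\bigl(48R_5-65R_4+163R_3-48R_2+204R_1\bigr).
\end{aligned}
$$
Taking out $O_{-5}$ and $R_0$ gives the stated formula. Finally, adding $W_5$ and $D_5$ with $O_3=(16\ell^4-40\ell^2+9)\,O_{-5}$ gives $\mathcal A_5$ and $\mathcal B_5$. ∎

Table 1 and (8) also give the counts for $k\le4$. For instance, $D_4$ has the generating function
$$
\tfrac1{32}\langle9;105,-96,-40,16,52,-24,-23,0,79,-152,113,-40,10\rangle,
$$
which yields the formula of [1, Cor. 8.1].

## 6 Asymptotic enumeration

A network is *tree-child* if every non-leaf vertex has a child that is not a reticulation. Let $TC_{\ell,k}$ be the number of such networks in $\mathcal P_{\ell,k}$. Define
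$$
c_{n,0}=(2n-1)!!,\qquad c_{k-1,k}=0\quad(k\ge1),\qquad c_{n,k}=c_{n,k-1}+(2n+k-1)\,c_{n-1,k}\quad(1\le k\le n).
$$
The Pons–Batle identity [5, 3, 9] states that
$$
TC_{\ell,k}=\frac{\ell!}{(\ell-k)!}\,c_{\ell-1,k}\qquad(0\le k<\ell).\tag{9}
$$

### 6.1 Multinetworks and the Pons–Batle numbers

Let $M_k(\ell)=g_0(\ell;k,0)$ be the weighted count of all multinetworks.

**Proposition 6.1.** For $\ell\ge1$ and $k\ge0$, one has $M_k(\ell)=2^{-k}c_{\ell+k-1,k}$.

*Proof.* The coefficient of $t^0$ in (3) gives $M_0(1)=1$, $M_k(0)=0$ and, apart from this initial case,
$$
M_k(\ell+1)=(2\ell+3k-1)\,M_k(\ell)+\tfrac12M_{k-1}(\ell+2).
$$
Thus $2^kM_k(n-k+1)$ satisfies the recursion and the boundary conditions of $c_{n,k}$. ∎

As in [6], normalise by $d_{n,k}=k!\,c_{n,k}/(2n+2k-1)!!$. Put $\rho_m=(2m)!!/(2m+1)!!$, so that $\rho_m=O(m^{-1/2})$. The comparison functions in the next lemma are, up to constants, the first three terms of the known expansion of $d_{n,k}$ [5, 6, 8].

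**Lemma 6.2.** For $k\ge1$ and $n\ge k-1$, one has $0\le d_{n,k}\le1$ and
$$
0\le d_{n,k}-1+k\rho_{n+k-1}\le\frac{4k(k-1)}{2n+2k-1}.
$$

*Proof.* The recursion becomes the weighted average
$$
d_{n,k}=\frac{k\,d_{n,k-1}+(2n+k-1)\,d_{n-1,k}}{2n+2k-1}.
$$
Substitution shows that $1$, $k\rho_{n+k-1}$ and $k(k-1)/(2n+2k-1)$ satisfy it too. It is therefore enough to check the inequalities on the boundary. For $k=0$ they hold because $d_{n,0}=1$. For $n=k-1$ one has $d_{n,k}=0$, and they follow from $1\le k\rho_{2k-2}\le k$. The latter is the case $m=2k-2$ of $2/(m+2)\le\rho_m\le1$, which holds by induction on $m$. ∎

With $m_k(\ell)=(2\ell+4k-3)!!/(2^kk!)$, it follows that
$$
W_k(\ell)\le M_k(\ell)=m_k(\ell)\,d_{\ell+k-1,k}\le m_k(\ell).\tag{10}
$$

### 6.2 A bound on the defect

The next argument is similar in spirit to the local bounds of [8, Prop. 3.4].

**Lemma 6.3.** If $6k^3\le\ell^2$, then $D_k(\ell)\le6k^3\ell^{-2}m_k(\ell)$.

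*Proof.* Suppose $N$ has an automorphism other than the identity, and take a moved vertex whose children are fixed. The observation opening Section 3 shows that $N$ falls under one of two cases.

(R) *Some reticulation $c$ has two reticulations as parents.* Keep one in-edge of each parent, choosing these with different tails. Detach the other two in-edges, let them end in new leaves, and suppress both parents. The result lies in $\mathcal P_{\ell+2,k-2}$. Together with a marked in-edge of $c$, it determines $N$.

(T) *Case (R) fails, and two tree nodes $z,z'$ have the same two children.* These children are reticulations, and their own children are distinct. Delete the out-edges of $z'$, making it a new leaf, and suppress the two reticulations. The result lies in $\mathcal P_{\ell+1,k-2}$. Together with $z$, it determines $N$.

Hence $D_0=D_1=0$, and for $k\ge2$,
$$
D_k(\ell)\le2k\,|\mathcal P_{\ell+2,k-2}|+(\ell+k)\,|\mathcal P_{\ell+1,k-2}|.
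$$
By induction on $k$ and (10), the two cardinalities are at most $2m_{k-2}(\ell+2)$ and $2m_{k-2}(\ell+1)$. The definition of $m_k$ gives
$$
\frac{m_{k-2}(\ell+2)}{m_k(\ell)}\le\frac{k^2}{\ell^2},\qquad\frac{m_{k-2}(\ell+1)}{m_k(\ell)}\le\frac{k^2}{\ell^2(\ell+k)}.
$$
Thus $D_k(\ell)\le(4k^3+2k^2)\ell^{-2}m_k(\ell)$, which proves the lemma. ∎

### 6.3 The excess over tree-child networks

**Theorem 6.4** ([1, Thm. 6.8]). Let $\eta=\ell^{-1/2}+k^2/\ell$. Uniformly for $1\le k=o(\sqrt\ell)$,
$$
|\mathcal P_{\ell,k}|-TC_{\ell,k}=\frac{2k(k-1)}{\ell}\,TC_{\ell,k}\,\bigl(1+O(\eta)\bigr)=4(k-1)\,\ell\,TC_{\ell,k-1}\,\bigl(1+O(\eta)\bigr).
$$

*Proof.* A network with one reticulation is tree-child, so assume $k\ge2$. By Lemma 6.2, every $d_{n,j}$ with $|n-\ell|\le k$ and $k-2\le j\le k$ equals $1-k\rho_\ell+O(\eta)$. These numbers tend to one, and the quotient of any two is $1+O(\eta)$. In particular, for $\ell\le n<\ell+k$,
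$$
\frac{c_{n,k}}{c_{n-1,k}}=2n+k-1+k\,\frac{d_{n,k-1}}{d_{n-1,k}}=2n+2k-1+O(k\eta).
$$
Proposition 6.1 and (9) give a telescoping product:
$$
\frac{M_k(\ell)}{TC_{\ell,k}}=\prod_{j=0}^{k-1}\frac{c_{\ell+j,k}}{2(\ell-j)\,c_{\ell+j-1,k}}
=\prod_{j=0}^{k-1}\Bigl(1+\frac{4j+2k-1}{2\ell}+O\Bigl(\frac{k\eta}\ell\Bigr)\Bigr)
=1+\frac{4k^2-3k}{2\ell}+O\Bigl(\frac{k^2\eta}\ell\Bigr).
$$

Next, the equality in (10) gives
$$
\frac{M_{k-1}(\ell)}{M_k(\ell)}=\frac k{2\ell^2}\bigl(1+O(\eta)\bigr),\qquad\frac{M_{k-2}(\ell)}{M_k(\ell)}=O\Bigl(\frac{k^2}{\ell^4}\Bigr).
$$
The partial sums of (1) with two and three terms, together with Lemma 6.3, now yield
$$
\frac{|\mathcal P_{\ell,k}|}{M_k(\ell)}=\frac{W_k(\ell)+D_k(\ell)}{M_k(\ell)}=1-\frac k{2\ell}+O\Bigl(\frac{k^2\eta}\ell\Bigr).
$$
Multiplying the two expansions gives $|\mathcal P_{\ell,k}|/TC_{\ell,k}=1+2k(k-1)/\ell+O(k^2\eta/\ell)$. This is the first equality. The second follows from
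$$
\frac{TC_{\ell,k-1}}{TC_{\ell,k}}=\frac{k}{(\ell-k+1)(2\ell+2k-3)}\cdot\frac{d_{\ell-1,k-1}}{d_{\ell-1,k}}=\frac k{2\ell^2}\bigl(1+O(\eta)\bigr).\qquad∎
$$

## 7 Six and more reticulations

An exact recursion for every $k$ is left open in [1, Sec. 9]. Deleting a whole cycle of leaves, as Fusy [2] does for trees, provides one.

For integer partitions $\lambda$ and $\mu$, consider multinetworks with an automorphism $\sigma$ of the underlying multigraph. Require $\sigma$ to act on the leaves as a prescribed permutation of cycle type $\lambda$, and on the edges with cycle type $\mu$. No condition is placed on parallel pairs. Let $F(\lambda,\mu)$ be the weighted count. Write $\mu_n$ for the number of parts equal to $n$, and let $+n$ and $-n$ add and remove such a part. Undefined terms are zero.

**Theorem 7.1.** One has $F(\emptyset,\mu)=0$ and $F((1),(1))=1$. In all other cases,
$$
\begin{aligned}
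F(\lambda+n,\mu)={}&n(\mu_n-2)\,F(\lambda,\mu-n-n)+F(\lambda+\tfrac n2,\mu-n)\\
&+\tfrac12F(\lambda+n+n,\mu-n)+\tfrac12F(\lambda+2n,\mu-n).
\end{aligned}
$$
Moreover, for every $\ell\ge1$,
$$
\sum_{k\ge0}|\mathcal P_{\ell,k}|\,y^k=\sum_\mu F(1^\ell,\mu)\,y^{(|\mu|-2\ell+1)/3}\prod_n(1+y^n)^{-\mu_n}.
$$

*Proof.* Delete an $n$-cycle of leaves, and let $p$ be the parent of its first leaf.

- If $p$ is a tree node whose other child is outside the cycle, its orbit consists of $n$ pairwise non-adjacent vertices. Suppressing them leaves a marked edge in an $n$-cycle of edges. This gives the first term.
- If both children of $p$ are in the cycle, they are exchanged by $\sigma^{n/2}$. The orbit of $p$ becomes an $n/2$-cycle of leaves, which gives the second term.
- If $p$ is a reticulation, delete its orbit. The in-edges of this orbit form two $n$-cycles or one $2n$-cycle, and we let them end in new leaves. The labelling is fixed by a choice of one of the two in-edges of $p$. This gives the last two terms.

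Every term has fewer edges, so the recursion terminates.

For the second formula, apply inclusion–exclusion to the $\sigma$-orbits of parallel pairs. Shrinking and suppressing an orbit of $n$ pairs leaves a point on each edge of an $n$-cycle. Conversely, when the pairs are inserted, $\sigma$ has $2^n$ extensions to their edges, and these edges can be ordered in $2^n$ ways. The two factors cancel, so the orbit has weight $-y^n$. Any number of orbits can be inserted in sequence along each $n$-cycle of edges, which gives the factor $(1+y^n)^{-1}$. What remains is the weighted count of all pairs $(N,\sigma)$ with $N$ a network, and this is $|\mathcal P_{\ell,k}|$ by Section 2. ∎

## 8 Conclusions

Once parallel edges are allowed, deleting a leaf is a local and reversible operation, and it remains so in the presence of an automorphism. The resulting relations replace both layer-peeling recursions of [1] and make the count with five reticulations checkable by hand. For the identity automorphism they reduce to the Pons–Batle recursion, so the comparison with tree-child networks comes down to a product of $k$ consecutive ratios.
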